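\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{eg}[subsection]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Lifting divisors of rank one]{Lifting divisors of rank one:\\
depth functions and a dollar game for pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

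\begin{abstract}
We determine which effective divisors on a tropical curve lift to divisors
moving in a pencil, and which principal divisors lift without cancellation. A
lift exists if and only if a certain greedy game on the graph comes to an end.
The reason is that the depth functions of all lifts, on all curves with the
given skeleton, are closed under minimum. For integer edge lengths written in
unary, we obtain polynomial-time lifting criteria in every genus: for metric
graphs, for totally degenerate augmented metric graphs of valence at most five,
and for metrized complexes of rational curves. For an arbitrary augmented
metric graph the problem reduces to polynomially many Hurwitz existence
questions. In contrast, we prove that it is NP-hard to decide whether a divisor
\emph{class} lifts to a pencil.
\end{abstract}

\maketitle

{\small We fix a complete, algebraically closed non-Archimedean field $K$ whose
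residue field $k$ has characteristic zero. The valuation $\val=-\log|\cdot|$ is
nontrivial, and is scaled so that its value group $\Lambda$ contains
$\mathbf Q$. We choose a coefficient field $k\subset K$ and a homomorphism
$\Lambda\to K^\times$, $t\mapsto\pi^t$, with $\val(\pi^t)=t$.}

\section{Introduction}

\subsection{}
By Baker's specialization lemma \cite{Ba}, a divisor which moves on an algebraic
curve has positive rank on the skeleton. Amini, Baker, Brugall\'e and Rabinoff
\cite[\S\S4--5]{ABBR2} give several examples in which the converse fails. This
paper is concerned with the question those examples raise.

\begin{itemize}
\item[(Q)] Which effective divisors $D$ on a tropical curve are specializations
of effective divisors moving in a pencil?
\end{itemize}

As in \cite{ABBR2}, the question has three versions, according to how much of
the reduction of the curve is prescribed:
\begin{enumerate}
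\item a \emph{metric graph}, the genera of the vertices being left free;
\item an \emph{augmented metric graph}, in which these genera are given;
\item a \emph{metrized complex}, in which the residue curves are given.
\end{enumerate}
It costs little to prescribe some zeros as well. We therefore study pairs
$(D,E)$ of effective divisors with disjoint supports. Such a pair is
\emph{liftable} if there are effective lifts $D_X,E_X$, on some curve $X$ with
the given skeleton, and a non-constant function $F$ with
$\dv(F)\geq E_X-D_X$. Question (Q) is the case $E=0$.

\subsection{}
The lifting theorems of \cite{ABBR1,ABBR2} turn (Q) into a search. One must find
a tropical modification, a tree, and a finite harmonic morphism between them
which has $D$ as a fiber and satisfies local Hurwitz conditions. Neither the
tree nor the expansion factors are known in advance. We show that no search is
necessary.

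The answer is easiest to state in version (1), for a graph $G$ with vertex set
$V$ and edges of length one, with $D$ supported on $V$ and $E=0$. Given
$\delta:V\to\Z$, define the \emph{income} of a vertex $x$ by
\[
 d_x=D(x)+\sum_{e:x\to y,\ \delta(y)<\delta(x)}\big(\delta(x)-\delta(y)\big).
\]
Call $x$ \emph{solvent} if $d_x\geq1$ and if, for each connected component $Z$
of the subgraph induced on $\{\delta>\delta(x)\}$, we have
\[
 d_x\ \geq\sum_{e:x\to y,\ y\in Z}\big(\delta(y)-\delta(x)\big).
\]
The \emph{pencil game} starts from $\delta=0$. A move consists in choosing an
insolvent vertex and increasing $\delta$ there by one. The game ends when every
vertex is solvent. In versions (2) and (3) the test for solvency is different,
and in version (3) the steps are smaller. Our main result is
Theorem~\ref{thm:game}:

\begin{thm*}
Suppose that the edge lengths are integers. In each of the three versions,
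$(D,E)$ is liftable if and only if the pencil game ends. If it ends, it does so
after a number of moves polynomial in $|V|$, $\deg D$ and the diameter, and the
final position does not depend on the moves chosen.
\end{thm*}

The function $\delta$ has a geometric meaning. The image under $F$ of a vertex
$x$ is a disc in the affine line, and we call minus the logarithm of its radius
the \emph{depth} of $x$. The game rests on a comparison principle for depths
(Proposition~\ref{prop:comparison}), which has the following consequence for
arbitrary edge lengths (Corollary~\ref{cor:min}):

\begin{thm*}
The depth functions of the lifts of $(D,E)$ are closed under pointwise minimum.
\end{thm*}

On a single curve, with fixed $D_X$ and $E_X$, this would follow by taking
linear combinations of functions. Here the two lifts live on unrelated curves,
and their minimum is realized on a third.

\subsection{Applications}

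\subsubsection{Deciding liftability}
We obtain the following algorithms (Corollary~\ref{cor:algorithm}). Lengths,
multiplicities and genera are written in unary, as is natural for the dual graph
of a regular model.

\begin{thm*}
Liftability of $(D,E)$ is decidable in polynomial time for metric graphs, and
for totally degenerate augmented metric graphs of valence at most five. For
metrized complexes of rational curves it is decidable with polynomially many
operations in $k$. For arbitrary augmented metric graphs it reduces in
polynomial time to the Hurwitz existence problem.
\end{thm*}

We do not solve the Hurwitz existence problem itself. The theorem says that it
is the only part of (Q) left undecided.

\subsubsection{Principal divisors}
If $\deg E=\deg D$, then liftability means that $E-D$ is the specialization of
a principal divisor, with no cancellation between zeros and poles. For totally
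degenerate curves this is the strong effective linear equivalence of
\cite[\S4]{ABBR2}. The game thus decides the realizability of tropical rational
functions in every genus, whatever subgraphs they contract.

\subsubsection{The obstruction to lifting}
Every failure of liftability is witnessed by a single function on $V$ together
with an ordering of $V$ (Theorem~\ref{thm:alternative}). This is a counterpart,
for algebraic pencils, of the orderings which certify in \cite{BN} that a linear
system on a graph is empty.

\subsubsection{Divisor classes}
One may ask instead whether \emph{some} divisor linearly equivalent to $D$ is
liftable. This problem behaves quite differently (Theorem~\ref{thm:hard}):

\begin{thm*}
Given a finite graph and a divisor of positive Baker--Norine rank, it is NP-hard
to decide whether the class of this divisor lifts to a pencil.
\end{thm*}

In rank two, Cartwright \cite{Ca} showed that lifting problems encode the
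realizability of arbitrary rank three matroids. So one cannot expect a criterion
like ours either for classes or in higher rank.

\subsection{Organization of the paper}
Section~\ref{sec:depth} describes the depth functions of lifts of a metrized
complex. In Section~\ref{sec:solvent} we define solvency in the three versions
and prove the comparison principle. The game and its applications occupy
Section~\ref{sec:game}. Divisor classes are treated in
Section~\ref{sec:classes}.

\subsection{Related work}
The closest work is that of Luo and Manjunath \cite{LM}, who give a finitely
verifiable criterion for smoothing a \emph{given} limit linear series of rank
one. Our depth function is their function $\rho$, and the components of its
superlevel sets form their bifurcation tree. Closely related gluing conditions
appear in Benirschke's description of the closure of double ramification loci
\cite{Be}. Proposition~\ref{prop:systems} should be regarded as a variant of
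these results and of the lifting theorem of \cite{ABBR1}. We prove it directly
because we need a form which is linear in the residual functions. What is new is
the comparison principle and its consequences, and the hardness theorem.

Baker and Rabinoff \cite{BR} showed that every principal divisor lifts if
cancellation is allowed. Ulirsch and Zakharov \cite{UZ} treat principal divisors
with prescribed multiplicities, and express realizability by the existence of a
suitable cover of a tree. Explicit realizability criteria are due to Speyer
\cite{Sp} in genus one, and to M\"oller, Ulirsch and Werner \cite{MUW} for
canonical divisors. For tropical convexity in the canonical case see \cite{Du}.

Deducing the behavior of a greedy game from a monotonicity property is a
standard argument in chip-firing; compare \cite{BLS,BN}. Our explicit test in
valence at most five uses a theorem of Song and Xu \cite{SX}. For recent
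progress on the Hurwitz existence problem see \cite{SWZ}.

\section{Depth functions and metrized complexes}\label{sec:depth}

In this section we translate the existence of a lift with a given depth function
into conditions on the residue curves. We use the language of \cite{ABBR1,BPR}.

\subsection{Metric graphs}
Let $G$ be a finite connected graph without loops and with at least one edge.
Let $V$ be its vertex set, and put $n=|V|$. We write $e:x\to y$ for an oriented
edge and $\bar e$ for its reverse. Lengths $\ell(e)\in\Lambda_{>0}$ define a
metric graph $\Gamma$. For $\delta:V\to\Lambda$ and $e:x\to y$ we put
\[
 \sigma_e=\sigma_e(\delta)=\left\lceil\frac{\delta(y)-\delta(x)}{\ell(e)}\right\rceil .
\]
The edge $e$ is \emph{tight} if $\delta(y)-\delta(x)=\sigma_e\ell(e)\neq0$; then
$\bar e$ is tight as well. We denote by $G_{>t}=G_{>t}(\delta)$ the subgraph
induced on $\{\delta>t\}$.

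\subsection{Metrized complexes and their lifts}
A metrized complex $\cC$ on $G$ consists of a smooth proper connected $k$-curve
$C_x$ for each $x\in V$, with distinct \emph{marked points} $p_e\in C_x(k)$
indexed by the edges leaving $x$. A lift of $\cC$ is a smooth proper connected
$K$-curve $X$ with a semistable vertex set whose skeleton is $\cC$. Then
$X^\an\setminus V$ is the disjoint union of an open annulus for each edge and an
open ball $B_p$ for each unmarked point $p$ of each $C_x$. Let
$\tau:X^\an\to\Gamma$ be the retraction.

We will use the slope formula \cite[\S5]{BPR}. If $F\in K(X)$ has absolute value
one at $x$ and reduction $f\in k(C_x)$, then the slope of $-\log|F|$ at $x$ in
the direction $p$ is $\ord_p(f)$. If $p$ is unmarked, this is also the degree of
$\dv(F)$ on $B_p$.

By an effective divisor $\cD$ on $\cC$ we mean a family of effective divisors
$\cD_x$ on the curves $C_x$, supported on unmarked points. Its underlying
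divisor on $G$ is $D=\sum\deg(\cD_x)(x)$. A lift of $\cD$ is an effective
divisor on $X$ which is supported in the balls $B_p$ and has degree $\cD_x(p)$
on $B_p$. A lift of $D$ is an effective divisor $D_X$ with $\tau_*D_X=D$.

\begin{defn}
Let $D$ and $E$ be effective divisors with disjoint supports in $V$. A
\emph{lift of $(D,E)$} consists of a curve $X$, effective divisors $D_X,E_X$,
and a non-constant $F\in K(X)$ with $\dv(F)\geq E_X-D_X$, subject to one of the
following requirements.
\begin{enumerate}
\item The curve $X$ has a skeleton with underlying metric graph $\Gamma$, and
$D_X,E_X$ lift $D,E$.
\item The same holds, and the skeleton has a given genus function $g$, supported
on $V$.
\item The curve $X$ lifts a given metrized complex $\cC$ on $G$, and $D_X,E_X$
lift given effective divisors $\cD,\cE$ with underlying divisors $D,E$.
\end{enumerate}
The \emph{depth function} of the lift is
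\[
 \delta:V\to\Lambda,\qquad \delta(x)=\max_{c\in K}\big(-\log|F-c|(x)\big).
\]
Thus $F(x)$ is the point of $\mathbf A^{1,\an}$ given by a closed disc of radius
$\exp(-\delta(x))$.
\end{defn}

For the rest of this section we are in version (3). For $f\in k(C_x)$ and $e$
leaving $x$, put $\nu_e(f)=\ord_{p_e}(df)+1$. This is the local degree of $f$ at
$p_e$, with a minus sign if $p_e$ is a pole. It is $+\infty$ if $f$ is constant,
and it is never zero.

\begin{defn}\label{def:system}
Let $\delta:V\to\Lambda$. A \emph{$\delta$-system} is a family of functions
$f_x\in k(C_x)$, possibly constant or zero, with the following properties.
\begin{itemize}
\item[(a)] $\ord_p(f_x)\geq\cE_x(p)-\cD_x(p)$ at every unmarked point $p$.
\item[(b)] $\nu_e(f_x)\geq\sigma_e$ for every edge $e$ leaving $x$.
\item[(c)] For every $t$ and every component $Z$ of $G_{>t}$ there is a constant
$b(t,Z)\in k$, equal to $0$ if $Z$ meets the support of $E$, such that
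$f_x(p_e)=b(t,Z)$ for all $e:x\to y$ with $\delta(x)=t$ and $y\in Z$.
\item[(d)] $f_x(p_e)=f_y(p_{\bar e})$ for all $e:x\to y$ with
$\delta(x)=\delta(y)$.
\item[(e)] If $e:x\to y$ is tight and $\nu_e(f_x)=\sigma_e$, then
$\nu_{\bar e}(f_y)=\sigma_{\bar e}$.
\end{itemize}
\end{defn}

The values in (c) and (d) are finite by (b). Conditions (a)--(d) define a
finite-dimensional $k$-vector space $L(\delta)$. For a tight edge $e$, let
$\lambda_e$ be the linear form on $L(\delta)$ giving the coefficient of order
$\sigma_e$ of $f_x$, in a fixed local parameter at $p_e$. Condition (e) says that
$\lambda_e(f)$ and $\lambda_{\bar e}(f)$ are both zero or both non-zero.

\begin{prop}\label{prop:systems}
A function $\delta:V\to\Lambda$ is the depth function of a lift if and only if
there is a $\delta$-system in which no $f_x$ is constant.
\end{prop}

\begin{proof}
\emph{From a lift to a system.} Let $c_x$ be a center of the disc $F(x)$. We
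choose it to depend only on the disc, and to be $0$ if the disc contains $0$.
Let $f_x$ be the reduction of $\pi^{-\delta(x)}(F-c_x)$. It is not constant, by
the maximality in the definition of $\delta(x)$.

The slope formula gives $\ord_p(f_x)\geq-\cD_x(p)$ at unmarked points. If
$\cE_x(p)>0$, then $F$ has a zero and no pole in $B_p$. The maximum principle
for $F-c_x$ on $B_p$ shows that the disc $F(x)$ contains $0$. Hence $c_x=0$ and
$\ord_p(f_x)\geq\cE_x(p)$. This proves (a).

On the annulus of $e:x\to y$ the function $F$ has no poles. Write
$F=\sum a_jz^j$, where $s=\val(z)$ is the distance from $x$. At the point $s$ of
the edge we have
\[
 -\log|F-c|=\min\{\val(a_0-c),\rho(s)\},\qquad
 \rho(s)=\min_{j\neq0}\big(\val(a_j)+js\big).
\]
So this point maps to the disc of center $a_0$ and radius $\exp(-\rho(s))$.
Letting $s$ tend to the endpoints, we see that $\rho(0)=\delta(x)$ and
$\rho(\ell(e))=\delta(y)$, and that $a_0$ lies in both discs $F(x)$ and $F(y)$.
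Let $\beta_e\in k$ be the reduction of $\pi^{-\delta(x)}(a_0-c_x)$. The initial
slope of $\rho$ is $\ord_{p_e}(f_x-\beta_e)$. It is non-zero, so it equals
$\nu_e(f_x)$, and $f_x(p_e)=\beta_e$ when it is positive. Since $\rho$ is
concave, $\nu_e(f_x)\ell(e)\geq\delta(y)-\delta(x)$, with equality exactly when
$\rho$ is affine. This proves (b) and (e). If $\delta(x)=\delta(y)$, then the
two discs coincide and $\beta_e=\beta_{\bar e}$, which proves (d).

For (c), consider the union of $Z\subset\Gamma$ with the open edges joining $Z$
to vertices of depth $t$. This set is connected, and by concavity $F$ maps it to
points of radius less than $\exp(-t)$. Its image therefore lies in a single open
disc $U$ of radius $\exp(-t)$. For each of these edges $e:x\to y$, the disc
$F(x)$ is the closed disc of the same radius containing $U$, and $\beta_e$ is the
residue class $\pi^{-t}(U-c_x)$. This does not depend on $e$. If $Z$ meets the
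support of $E$, then $0\in U$, so $c_x=0$ and $\beta_e=0$.

\smallskip
\emph{From a system to a lift.} Write $\nu_e=\nu_e(f_x)$. For $t<\delta(x)$ let
$Z_t(x)$ be the component of $G_{>t}$ containing $x$. Put
\[
 c_x=\sum_{t\in\delta(V),\ t<\delta(x)}b(t,Z_t(x))\,\pi^t,
 \qquad F_x=c_x+\pi^{\delta(x)}f_x .
\]
We regard $F_x$ as a function on $C_x\otimes_kK$. Note that $c_x=0$ if $E(x)>0$.
For $e$ leaving $x$, let $\gamma_e=F_x(p_e)$ if $\nu_e>0$, and $\gamma_e=c_x$
otherwise. Choose a formal parameter $z_e$ at $p_e$, defined over $k$, such that
\[
 F_x=\gamma_e+\pi^{\delta(x)}z_e^{\nu_e}.
\]
It identifies the residue ball of $p_e$ in $(C_x\otimes K)^\an$ with the open
unit ball.

Orient each edge $e:x\to y$ so that $\delta(x)\leq\delta(y)$. Then
\begin{equation}\label{eq:gamma}
 \val(\gamma_{\bar e}-\gamma_e)>\delta(x).
\end{equation}
Indeed, $Z_t(x)=Z_t(y)$ for $t<\delta(x)$. If $\delta(x)=\delta(y)$, then
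$c_x=c_y$, and $\gamma_e=\gamma_{\bar e}$ by (d). If $\delta(x)<\delta(y)$, then
by (c) the terms of $c_y$ with $t\leq\delta(x)$ add up to $\gamma_e$, while
$\val(\gamma_{\bar e}-c_y)\geq\delta(y)$.

On an annulus with coordinates $z,z'$ satisfying $zz'=\pi^{\ell(e)}$, consider
\[
 F_e=\gamma_{\bar e}+\pi^{\delta(x)}z^{\nu_e}+\pi^{\delta(y)}z'^{\,\nu_{\bar e}} .
\]
If $\delta(y)-\delta(x)=\nu_e\ell(e)$, then the last two terms are equal by (e),
and we keep only one of them. In all other cases (b) and (e) give
\[
 \delta(y)<\delta(x)+\nu_e\ell(e)\quad\text{and}\quad
 \delta(x)<\delta(y)+\nu_{\bar e}\ell(e).
\]
Using \eqref{eq:gamma}, we find in either case that for small
$\varepsilon\in\Lambda_{>0}$,
\begin{align*}
 F_e&=\gamma_e+\pi^{\delta(x)}z^{\nu_e}(1+w)
   &&\text{on the circle }\val(z)=\varepsilon,\\
 F_e&=\gamma_{\bar e}+\pi^{\delta(y)}z'^{\,\nu_{\bar e}}(1+w')
   &&\text{on the circle }\val(z')=\varepsilon,
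\end{align*}
with $|w|,|w'|<1$. Since $k$ has characteristic zero, the maps
\[
 z_e=z(1+w)^{1/\nu_e},\qquad z_{\bar e}=z'(1+w')^{1/\nu_{\bar e}}
\]
are isomorphisms of circles which reduce to the identity. Remove from each
$(C_x\otimes K)^\an$ the balls $\val(z_e)>\varepsilon$, and use these
isomorphisms to glue in the closed annuli
$\varepsilon\leq\val(z)\leq\ell(e)-\varepsilon$.

The resulting smooth analytic curve has a formal model whose special fiber is a
proper nodal curve: it consists of the $C_x$, joined by a chain of two lines for
each edge. It is therefore the analytification of a smooth proper connected
curve $X$, as in \cite[\S3]{ABBR1}, and $X$ lifts $\cC$. The $F_x$ and $F_e$
glue to a meromorphic, hence rational, function $F$ with depth function
$\delta$. Its poles are the unmarked poles of the $f_x$. By (a), and because
$c_x=0$ on the support of $E$, we can take $D_X=\sum\cD_x\otimes K$ and
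$E_X=\sum\cE_x\otimes K$.
\end{proof}

\section{Solvent vertices and the comparison principle}\label{sec:solvent}

We now split the condition of Proposition~\ref{prop:systems} into one condition
per vertex, and show that these conditions are monotone.

\subsection{Solvency}\label{par:solvency}
Fix $\delta:V\to\Lambda$ and $x\in V$. In version (3), we call $x$
\emph{solvent for $\delta$} if there is a $\delta$-system in which $f_x$ is not
constant.

In versions (1) and (2), we divide the edges $e$ leaving $x$ with
$\sigma_e\geq0$ into \emph{classes}. Note that $\sigma_e\geq1$ exactly when $e$
ends in $G_{>\delta(x)}$.
\begin{itemize}
\item The edges ending in those components of $G_{>\delta(x)}$ which meet the
support of $E$ form the \emph{zero class}. It may be empty.
\item The edges ending in any one other component form a class.
\item Each edge with $\sigma_e=0$ is a class by itself.
\end{itemize}
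A \emph{witness} at $x$ is a non-constant function $f$ on a smooth proper
connected $k$-curve, with distinct marked points $p_e$ indexed by the edges
leaving $x$, such that:
\begin{itemize}
\item[(i)] $\nu_e(f)\geq\sigma_e$ for all $e$;
\item[(ii)] $f(p_e)$ is constant on each class, and is $0$ on the zero class;
\item[(iii)] away from the marked points, $f$ has at most $D(x)$ poles and at
least $E(x)$ zeros, counted with multiplicity.
\end{itemize}
In version (2) the curve must have genus $g(x)$. In version (1) its genus is
arbitrary. We call $x$ \emph{solvent for $\delta$} if it has a witness.

In all three versions, the \emph{income} of $x$ is
\[
 d_x=D(x)+\sum_{e:x\to y,\ \sigma_e<0}|\sigma_e| .
\]
Counting poles shows that a witness, or the function $f_x$ of a
$\delta$-system, has degree at most $d_x$. Hence, if $x$ is solvent, then
\begin{equation}\label{eq:income}
 d_x\geq1\quad\text{and}\quad \sigma_e\leq d_x\ \text{ for every $e$ leaving $x$.}
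\end{equation}
We put $s_e=\sigma_e$ if $\sigma_e\neq0$, and $s_e=1$ if $\sigma_e=0$.

\begin{lem}\label{lem:normal}
In version (1) or (2), suppose that $x$ is solvent. Assign distinct elements of
$k$ to the classes at $x$, with $0$ assigned to the zero class. Then there is a
witness $f$ which takes these values, has degree $d_x$, and satisfies
$\nu_e(f)=s_e$ for all $e$.
\end{lem}

\begin{proof}
In characteristic zero, the existence of a cover of $\PP^1$ with given genus and
ramification profiles depends neither on the algebraically closed ground field
nor on the positions of the branch points. By the Riemann existence theorem we
may thus work with topological branched covers of the sphere. It is enough to
arrange that distinct classes have distinct values, the zero class having value
$0$. Start from any witness $f$.

Choose small disjoint closed discs around the values of the classes. In the disc
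around $b$, choose an interior point for each class of value $b$. We take these
points distinct, and take $0$ for the zero class. Let $\sigma_e\geq0$. The
component over the disc which contains $p_e$ is a disc, mapped with degree
$\nu=\nu_e(f)\geq s_e$. Replace it by a disc cover of the same degree, with the
same boundary map, which has a point of local degree $s_e$ over the chosen
point. A model is $z^{s_e}(z-\epsilon)^{\nu-s_e}$. This point is the new $p_e$.
The genus and the poles do not change, and no unmarked zero is lost.

Next, we can add a sheet without changing the genus: slit the cover and a new
copy of the sphere over a short arc, and glue them crosswise. If the arc is in
general position, this creates a new simple pole. If the slit starts at a pole,
it raises the order of that pole by one. In neither case are the other local
degrees we care about affected. For each $e$ with $\sigma_e<0$, we first move the
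label $p_e$ to a new simple pole if it is not already a pole, and then raise its
order to $|\sigma_e|$. Finally we add unmarked poles until there are $D(x)$ of
them.
\end{proof}

\begin{thm}\label{thm:criterion}
In each of the three versions, $\delta:V\to\Lambda$ is the depth function of a
lift of $(D,E)$ if and only if every vertex is solvent for $\delta$.
\end{thm}

\begin{proof}
\emph{Version (3).} Necessity is Proposition~\ref{prop:systems}. Conversely,
choose for each $x$ a $\delta$-system which is non-constant at $x$, and let $f$
be a general linear combination of these systems. No $f_x$ is constant. We have
$\lambda_e(f)\neq0$ exactly when $\lambda_e$ is non-zero on one of the chosen
systems, so $f$ satisfies (e). Now apply Proposition~\ref{prop:systems}.

\emph{Version (2).} A lift determines a metrized complex and divisors $\cD,\cE$,
and the functions $f_x$ of Proposition~\ref{prop:systems} are witnesses.
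Conversely, suppose that all vertices are solvent. Put $b(t,Z)=0$ when $Z$ meets
the support of $E$. Assign pairwise distinct non-zero elements of $k$ to the
remaining pairs $(t,Z)$ with $t\in\delta(V)$ and to the unoriented edges of $G$.
This gives a value to every class at every vertex, a class $\{e\}$ with
$\sigma_e=0$ receiving the value of its edge. Choose witnesses $f_x$ as in
Lemma~\ref{lem:normal}. Their curves form a metrized complex. Let $\cD_x$ be the
unmarked part of the polar divisor of $f_x$, and let $\cE_x$ consist of $E(x)$
of its unmarked zeros. Then $(f_x)$ is a $\delta$-system, with
$\nu_e=\sigma_e$ on all tight edges, and Proposition~\ref{prop:systems} applies.

\emph{Version (1).} Sufficiency follows from version (2), taking for $g(x)$ the
genus of a witness. For necessity we must allow a lift whose vertex set $V'$ is
larger than $V$. Let $G'$ be the corresponding subdivision of $G$. By version
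(2), all vertices of $G'$ are solvent for the depth function on $V'$. At a vertex
of $V'\setminus V$ with outgoing edges $e,e'$, the inequalities
\eqref{eq:income} give $\sigma_e+\sigma_{e'}\leq0$. So the depth function,
interpolated linearly, is concave along each edge of $G$. Let $x\in V$ have
depth $t$. By concavity, the numbers $\sigma_e$ at $x$ are no larger in $G$ than
in $G'$. Also, the vertices of $G'$ lying on a component $Z$ of $G_{>t}$, or
inside the edges from $x$ to $Z$, belong to one component of $G'_{>t}$. Thus a
witness at $x$ for $G'$ is a witness for $G$.
\end{proof}

\begin{prop}[Comparison principle]\label{prop:comparison}
Let $\delta\leq\delta'$ and $\delta(x_0)=\delta'(x_0)$. In each of the three
versions, if $x_0$ is solvent for $\delta'$, then it is solvent for $\delta$.
\end{prop}

\begin{proof}
Call a vertex \emph{fixed} if $\delta$ and $\delta'$ agree there. For $e$ leaving
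a fixed vertex, and for every $t$, we have
\begin{equation}\label{eq:weaker}
 \sigma_e(\delta)\leq\sigma_e(\delta'),\qquad
 G_{>t}(\delta)\subset G_{>t}(\delta').
\end{equation}
In versions (1) and (2), it follows that a witness at $x_0$ for $\delta'$ is
also a witness for $\delta$.

In version (3), let $f'$ be a $\delta'$-system, with constants $b'$, such that
$f'_{x_0}$ is not constant. If $x$ is fixed, put $f_x=f'_x$. If $x$ is not fixed
and $\delta(x)=t$, then $x$ lies in a component $Z'$ of $G_{>t}(\delta')$, and we
let $f_x$ be the \emph{constant} $b'(t,Z')$. We check that $f$ is a
$\delta$-system.

Condition (a) holds because this constant is $0$ when $E(x)>0$. Condition (b)
follows from \eqref{eq:weaker}.

For (c), let $Z$ be a component of $G_{>t}(\delta)$, contained in the component
$Z'$ of $G_{>t}(\delta')$, and put $b(t,Z)=b'(t,Z')$. Let $e:x\to y$ with
$\delta(x)=t$ and $y\in Z$. If $x$ is fixed, then $f_x(p_e)=b'(t,Z')$ by (c) for
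$f'$. If not, then $x\in Z'$, and $f_x$ is that same constant.

For (d), let $\delta(x)=\delta(y)=t$. If both vertices are fixed, use (d) for
$f'$. If only $x$ is fixed, then (c) for $f'$ says that $f'_x(p_e)$ is the
constant $f_y$. If neither is fixed, then they lie in the same component of
$G_{>t}(\delta')$, so $f_x=f_y$.

For (e), let $e:x\to y$ be tight for $\delta$, with
$\nu_e(f_x)=\sigma_e(\delta)$. Then $f_x$ is not constant, so $x$ is fixed. By
(b) for $f'$,
\[
 \delta'(y)-\delta'(x)\leq\nu_e(f'_x)\,\ell(e)=\delta(y)-\delta(x).
\]
Hence $y$ is fixed too. So $e$ is tight for $\delta'$ with the same $\sigma_e$,
and (e) for $f'$ gives $\nu_{\bar e}(f_y)=\sigma_{\bar e}(\delta)$.
\end{proof}

\begin{cor}\label{cor:min}
In each of the three versions, the set of depth functions of lifts of $(D,E)$ is
closed under pointwise minimum and under adding constants in $\Lambda$.
\end{cor}

\begin{proof}
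At each vertex, $\min(\delta_1,\delta_2)$ agrees with $\delta_1$ or $\delta_2$,
so Proposition~\ref{prop:comparison} and Theorem~\ref{thm:criterion} apply.
Adding a constant corresponds to scaling $F$.
\end{proof}

\subsection{Testing solvency}\label{par:test}
In versions (1) and (2), we attach partitions of $d_x$ to a vertex $x$. The edges
with $s_e<0$ give one, whose parts are the $|s_e|$ completed by $1$'s. The
\emph{weight} of a class is the sum of its $s_e$, increased by $E(x)$ for the
zero class. Consider the condition
\begin{itemize}
\item[(S1)] $d_x\geq1$, and every class has weight at most $d_x$.
\end{itemize}
When (S1) holds, each class also gives a partition of $d_x$, whose parts are its
$s_e$ completed by $1$'s. By Lemma~\ref{lem:normal}, $x$ is solvent if and only
if (S1) holds and there is a connected cover of $\PP^1$ of degree $d_x$ with
these profiles over distinct points, of genus $g(x)$ in version (2). The
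remaining ramification is arbitrary, and may be taken simple \cite[\S3]{ABBR2}.
So the test is one instance of the Hurwitz existence problem.

We recall two results on that problem. First, any finite collection of
partitions of an integer occurs among the profiles of a connected cover of
$\PP^1$ of some genus \cite[\S3]{ABBR2}. Second, let $\alpha,\beta$ be
partitions of $d$ with $r>2$ parts in total, let $m$ be the greatest common
divisor of all these parts, and let $m_1,\dots,m_l$ be positive integers with sum
$r-2$. Then there is a rational function on $\PP^1$ with branch data
\[
 \alpha,\quad\beta,\quad(m_1+1,1,\dots,1),\quad\dots,\quad(m_l+1,1,\dots,1)
\]
if and only if $m_i<d/m$ for all $i$ \cite[Theorem~1.1]{SX}.

\begin{prop}\label{prop:explicit}
In version (1), $x$ is solvent if and only if \textup{(S1)} holds. In version
(2), a vertex $x$ of genus zero and valence at most five is solvent if and only
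if \textup{(S1)} and the following two conditions hold.
\begin{itemize}
\item[(S2)] $\sum_e(|s_e|-1)\leq 2d_x-2$, the sum being over the edges leaving
$x$.
\item[(S3)] If an integer $m\geq2$ divides all parts of two of the partitions,
then $|s_e|\leq d_x/m$ for every edge $e$ which contributes to neither of them.
\end{itemize}
\end{prop}

\begin{proof}
The first statement follows from the first result recalled above. In the second,
(S2) is necessary by the Riemann--Hurwitz formula. In the situation of (S3), move
the two fibers to $0$ and $\infty$. The function is then the $m$-th power of a
function of degree $d_x/m$, which has the same local degrees outside these two
fibers. So (S3) is necessary.

Conversely, at most two of the partitions receive more than one edge. Choose two
partitions $\alpha,\beta$ including these. Every other partition has the form
$(s,1,\dots,1)$. By (S2) we can add simple branch points until the total
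ramification is $2d_x-2$. If $\alpha=\beta=(d_x)$, then all other partitions are
trivial, and $z^{d_x}$ is the required cover. Otherwise $d_x/m\geq2$, where $m$
is the greatest common divisor of the parts of $\alpha$ and $\beta$. The theorem
of Song and Xu then applies, by (S1) if $m=1$ and by (S3) if $m\geq2$.
\end{proof}

The obstruction $(2,2),(2,2),(3,1)$ used in \cite{ABBR2} is a failure of (S3).

\section{The pencil game and applications}\label{sec:game}

In this section the edge lengths are integers. Let $d=\deg D$, and let $\Delta$
be the largest distance between two vertices. Put $u=1$ in versions (1) and (2),
and $u=1/n$ in version (3).

\begin{lem}\label{lem:round}
If $(D,E)$ is liftable, then it has a lift whose depth function takes values in
$u\Z\cap[0,d\Delta]$.
\end{lem}

\begin{proof}
Let $\delta$ be the depth function of a lift. In versions (1) and (2), replace it
by $\lfloor\delta\rfloor$. Since $\sigma_e\ell(e)$ is an integer, the inequality
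$\delta(y)\leq\delta(x)+\sigma_e\ell(e)$ survives, so no $\sigma_e$ increases.
Moreover $\lfloor\delta(y)\rfloor>\lfloor\delta(x)\rfloor$ implies
$\delta(y)>\delta(x)$. Hence witnesses remain witnesses.

In version (3), keep the integer parts of $\delta$, and replace its distinct
fractional parts, in increasing order, by $0,1/n,2/n,\dots$. This preserves the
sign of $\delta(y)-\delta(x)-j$ for all $x,y\in V$ and $j\in\Z$.
Definition~\ref{def:system} depends only on these signs.

In either case the new function is the depth function of a lift, by
Theorem~\ref{thm:criterion}. Translate it so that its minimum is $0$. The
reductions $f_x$ of $F$ have degree at most $\deg F\leq d$, so
$\sigma_e\leq\nu_e(f_x)\leq d$ for every $e$. The maximum is therefore at most
$d\Delta$.
\end{proof}

\begin{defn}
The \emph{pencil game} starts from $\delta=0$. A move adds $u$ to $\delta(x)$ for
one vertex $x$ which is not solvent for $\delta$. A play ends when no move is
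possible.
\end{defn}

\begin{thm}\label{thm:game}
If $(D,E)$ is not liftable, then no play ends. If $(D,E)$ is liftable, then every
play ends after at most $nd\Delta/u$ moves. The final position is the least
non-negative $u\Z$-valued depth function of a lift of $(D,E)$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:criterion}, a final position is the depth function of a
lift. Now let $\delta':V\to u\Z_{\geq0}$ be the depth function of any lift. We
claim that every position $\delta$ of every play satisfies $\delta\leq\delta'$.
This holds at the start. If it holds for $\delta$, then by
Proposition~\ref{prop:comparison} every vertex with $\delta(x)=\delta'(x)$ is
solvent. So the next move is made at a vertex with
$\delta(x)\leq\delta'(x)-u$, and the claim follows by induction. Taking
$\delta'$ as in Lemma~\ref{lem:round} bounds the number of moves.
\end{proof}

\begin{cor}\label{cor:algorithm}
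Let lengths, multiplicities and genera be written in unary. Liftability of
$(D,E)$ can be decided:
\begin{itemize}
\item in polynomial time in version (1);
\item in polynomial time in version (2), if $g=0$ and all valences are at most
five;
\item in polynomial time with an oracle for the Hurwitz existence problem, in
version (2) in general;
\item with polynomially many arithmetic operations and zero tests in $k$ in
version (3), if every $C_x$ is $\PP^1$ and all points are given by coordinates.
\end{itemize}
\end{cor}

\begin{proof}
Play until the game ends or the bound of Theorem~\ref{thm:game} is exceeded. All
the numbers $|\sigma_e|$ and $d_x$ which occur are polynomially bounded. In
versions (1) and (2), solvency is tested by (\ref{par:test}) and
Proposition~\ref{prop:explicit}.

In version (3), the space $L=L(\delta)$ is defined by a linear system of
polynomial size. As long as there is a tight edge $e$ such that $\lambda_e$
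vanishes identically on $L$ and $\lambda_{\bar e}$ does not, replace $L$ by
$L\cap\ker\lambda_{\bar e}$. Each step lowers the dimension and, by (e), discards
no $\delta$-system. At the end, a general element of $L$ is a $\delta$-system. So
$x$ is solvent exactly when some element of the final space is non-constant at
$x$.
\end{proof}

\begin{thm}\label{thm:alternative}
In each of the three versions, exactly one of the following holds.
\begin{itemize}
\item[(A)] The pair $(D,E)$ is liftable.
\item[(B)] There are a function $\eta:V\to u\Z$ and an ordering $x_1,\dots,x_n$
of $V$ such that, for every $i$, the vertex $x_i$ is not solvent for
$\eta_i=\eta+u\mathbf 1_{\{x_1,\dots,x_{i-1}\}}$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that both hold. Translate a $u\Z$-valued depth function $\delta$ so that
$\delta\geq\eta$, with equality somewhere. Let $i$ be the first index with
$\delta(x_i)=\eta(x_i)$. Then $\eta_i\leq\delta$, with equality at $x_i$. This
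contradicts Proposition~\ref{prop:comparison}.

Suppose that (A) fails. Play by running cyclically through $V$ and moving
whenever possible. The set $W$ of vertices at which we move infinitely often is
not empty. If $W\neq V$, choose $e:x\to y$ with $x\notin W$ and $y\in W$. Then
$\sigma_e$ tends to infinity, while $d_x$ stays bounded because $\delta\geq0$. By
\eqref{eq:income}, $x$ is insolvent from some time on, which contradicts
$x\notin W$. So $W=V$.

Stop at a position $\delta^*$ reached after at least one move at every vertex.
Order the vertices by the times of their last moves, and put $\eta=\delta^*-u$.
The position just before the last move at $x_i$ is at most $\eta_i$, and agrees
with $\eta_i$ at $x_i$. Since $x_i$ was not solvent in that position, it is not
solvent for $\eta_i$, by Proposition~\ref{prop:comparison}.
\end{proof}

\begin{eg}
Let $G$ have vertices $p,q,p',q'$, one edge $pq$, two edges $pp'$ and two edges
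$qq'$, all of length one, and let $E=0$. For $D=(p)+(q)$, alternative (B) holds
with $\eta=0$ and the ordering $p',p,q',q$. Indeed, when their turns come, $p'$
and $q'$ have income $0$, while $p$ and $q$ have income $1$ and a class of weight
$2$. For the linearly equivalent divisor $2(p)$ and $g=0$, the game ends with
\[
 \big(\delta(p),\delta(p'),\delta(q),\delta(q')\big)=(0,1,2,3).
\]
So $2(p)$ is liftable and $(p)+(q)$ is not. For the latter, compare
\cite[\S4]{ABBR2}.
\end{eg}

\section{Lifting divisor classes}\label{sec:classes}

The last example shows that liftability is not invariant under linear
equivalence. We say that the \emph{class} of $D$ lifts to a pencil if there are a
curve $X$ with skeleton $\Gamma$ and a divisor $D_X$ of rank at least one with
$\tau_*D_X\sim D$. For a tropical rational function $h$, the coefficient of
$\dv(h)$ at a point is the sum of the outgoing slopes of $h$ there.

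\begin{thm}\label{thm:hard}
Given a graph with edges of length one and an effective divisor $D$ of
Baker--Norine rank at least one, it is NP-hard to decide whether the class of $D$
lifts to a pencil. This holds both when $X$ is required to be totally degenerate
and when the genera of the vertices are left free.
\end{thm}

Let $H$ be a connected simple graph with positive integer edge lengths. A
\emph{realization} of $H$ in a metric space is a map $\psi$ from $V(H)$ to that
space, not necessarily injective, such that $\dist(\psi(A),\psi(B))=\ell(e)$ for
every edge $e=AB$. Saxe \cite{Sa} proved that realizability in $\R$ is
NP-complete for lengths in $\{1,2\}$. The hardness of completing a partial tree
metric is due to Farach, Kannan and Warnow \cite{FKW}. We deduce the form we need
from Saxe's theorem.

\begin{lem}\label{lem:tree}
It is NP-hard to decide whether $H$ has a realization in a metric tree, even if
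the lengths are even and written in unary and every edge of $H$ is a shortest
path.
\end{lem}

\begin{proof}
Let $H_0$ be a connected simple graph with lengths in $\{1,2\}$, and put
$N=2|V(H_0)|$. Form $H$ by adding vertices $a,b$, vertices $a_v,b_v$ for each
$v\in V(H_0)$, and edges of lengths
\[
 \ell(ab)=\ell(a_vb_v)=4N,\qquad \ell(aa_v)=\ell(bb_v)=N,\qquad
 \ell(a_vv)=\ell(vb_v)=2N .
\]
In a realization of $H$ in a tree, $v$ is the midpoint of $[a_v,b_v]$. This
segment is contained in $[a_v,a]\cup[a,b]\cup[b,b_v]$, and the outer two pieces
have length $N<2N$. So $v\in[a,b]$, and $H_0$ is realized in a line.

Conversely, a realization of $H_0$ in $\R$ can be translated into $[N,3N]$. Put
$a=0$ and $b=4N$. If $v$ is at $N+2r$, attach a new branch of length $N-r$ at the
point $r$ and a new branch of length $r$ at the point $3N+r$. Placing $a_v$ and
$b_v$ at their ends realizes $H$.

The same construction, with all $v$ at one point, preserves the lengths of the
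new edges and contracts those of $H_0$. Hence the new edges are shortest paths.
So are the edges of $H_0$, which have length at most two. Finally, double all
lengths.
\end{proof}

\subsection{The graph attached to $H$}\label{par:gadget}
Let $H$ be as in Lemma~\ref{lem:tree}, with $d$ edges. For each edge $e=AB$ take
a segment $I_e$ of length $\ell(e)$, with ends $A_e,B_e$ and midpoint $m_e$. For
each vertex $A$, order the points $A_e$, and join consecutive ones by a
\emph{bundle} of $d+1$ edges of length one. Let $\Gamma$ be the resulting metric
graph, and put $D=\sum_e(m_e)$. Subdividing into edges of length one gives a
graph of polynomial size.

Suppose that $h:V(H)\to\R$ satisfies $|h(A)-h(B)|\leq\ell(e)/2$ for every edge
$e=AB$. Give $h$ the constant value $h(A)$ on the points $A_e$ and the bundles
joining them. Let $x_e\in I_e$ be the point at distance $\ell(e)/2+h(A)-h(B)$
from $A_e$. Extend $h$ to $I_e$ with slope $-1$ from $m_e$ to $x_e$ and slope $0$
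elsewhere. Then
\begin{equation}\label{eq:move}
 D+\dv(h)=\sum_e(x_e).
\end{equation}
Taking $h=-\frac12\dist_H(A,\cdot)$ gives $x_e=B_e$ for every edge $e=AB$, since
$e$ is a shortest path. The ends of the segments form the vertex set of a
loopless model of $\Gamma$, and hence a rank-determining set \cite{Lu}. So $D$
has rank at least one.

Theorem~\ref{thm:hard} now follows from Lemma~\ref{lem:tree} and the next
proposition.

\begin{prop}
If $H$ has a realization in a metric tree, then the class of $D$ lifts to a
pencil on a totally degenerate curve. If the class of $D$ lifts to a pencil on
any curve with skeleton $\Gamma$, then $H$ has a realization in a metric tree.
\end{prop}

\begin{proof}
Let $\psi$ be a realization in a tree $T$. We may assume that $T$ is finite and
that the points $\psi(A)$ are vertices. The conditions on the edge lengths of $T$
are linear with integer coefficients, so we may also assume that these lengths
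are rational. Extend $\psi$ to a map $\Psi:\Gamma\to T$ which contracts the
bundles and is isometric on each $I_e$. Fix a vertex $o$ of $T$, put
$\delta=\dist(o,\Psi(\cdot))$, and let $x_e$ be the point of $I_e$ where $\delta$
is least. Its distance from $A_e$ is $(\ell(e)+\delta(A_e)-\delta(B_e))/2$.
Applying \eqref{eq:move} with $h(A)=\delta(A_e)/2$ shows that
$D'=\sum(x_e)$ is linearly equivalent to $D$.

Take the ends of the segments and the points $x_e$ as vertices of $\Gamma$. For
the pair $(D',0)$ and the function $\delta$, every vertex has income $1$, and
$|s_{e'}|=1$ for every edge $e'$. Two edges with $\sigma=1$ leave the same vertex
only when that vertex is an interior point $x_e$ of $I_e$. They then end in
different components of $G_{>\delta(x_e)}$. Indeed, $\Psi$ maps each such
component to a connected subset of $T\setminus\{\Psi(x_e)\}$, while $\Psi(x_e)$
separates $\psi(A)$ from $\psi(B)$. So each class has at most one edge, and a
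function of degree one on $\PP^1$ is a witness at every vertex. By
Theorem~\ref{thm:criterion}, $(D',0)$ lifts to a totally degenerate curve.

For the converse, we first study functions $h$ with $D+\dv(h)\geq0$. Such a
function takes equal values at the two ends of a bundle. Otherwise a general
level $t$ between these values would be crossed at least $d+1$ times, and
$D+\dv(h)$ would have negative degree on $\{h>t\}$. Since $h$ is convex on the
edges of a bundle, its outgoing slopes along them are non-positive. Hence its
outgoing slope at $A_e$ along $I_e$ is at least the coefficient of $A_e$ in
$D+\dv(h)$.

Traverse $I_e$ from $A_e$ to $B_e$. The slope of $h$ starts non-negative, ends
non-positive, and never decreases, except by at most one at $m_e$. So it lies in
$\{0,1\}$ on the first half and in $\{-1,0\}$ on the second. Consequently
\begin{equation}\label{eq:half}
 |h(B_e)-h(A_e)|\leq\ell(e)/2 .
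\end{equation}
If $D+\dv(h)$ contains $A_e$, then the slopes on the two halves are $1$ and $0$,
and $h(B_e)-h(A_e)=\ell(e)/2$. If it contains $B_e$, the difference is
$-\ell(e)/2$.

Now let $\tau_*D_X=D+\dv(h_0)$, let $W\subset H^0(X,\mathcal O(D_X))$ have
dimension two, and let $\phi:X\to\PP^1$ be the associated map. For non-zero
$s\in W$, the function $h_s=h_0+\log|s|$ satisfies
\[
 D+\dv(h_s)=\tau_*(D_X+\dv(s))\geq0 .
\]
The distance between two type-2 points $\xi,\xi'$ of $\PP^{1,\an}$ is the maximum
of $\log|z|(\xi)-\log|z|(\xi')$ over the functions $z$ of degree one. These pull
back to ratios of elements of $W$. Therefore, for ends $y,y'$ of segments,
\[
 \dist(\phi(y),\phi(y'))=\max_{s,s'\in W\setminus\{0\}}
 \Big(\big(h_s(y)-h_s(y')\big)-\big(h_{s'}(y)-h_{s'}(y')\big)\Big).
\]
This distance is zero for the ends of a bundle, so $\psi(A)=\phi(A_e)$ does not
depend on $e$. For $A_e$ and $B_e$ it is at most $\ell(e)$, by \eqref{eq:half}.
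It equals $\ell(e)$ because the pencil has a member through a point retracting to
$A_e$, and a member through a point retracting to $B_e$. Thus $\psi$ realizes $H$
in a finite subtree of $\PP^{1,\an}$.
\end{proof}

\end{document}
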